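\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\disc}{disc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On $12$-congruences of elliptic curves via theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frengley found birational models over $\bbQ$ for the four surfaces $Z(12,r)$ that parametrise pairs of elliptic curves with isomorphic $12$-torsion. We give a short proof of his theorem which can be checked by hand.

We regard the invariants of levels $3$ and $4$ as modular forms of level $12$. Their ratios generate the function field of $Z(12,r)$, so no quadratic twist has to be identified. The relations between them are solved by elementary algebra, chiefly by completing squares.
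\end{abstract}

\maketitle

\section{Introduction}

Let $E$ and $E'$ be elliptic curves over a field of characteristic zero. An \emph{$(N,r)$-congruence} between them is an isomorphism of Galois modules $\phi\colon E[N]\to E'[N]$ that raises the Weil pairing to the power $r\in(\bbZ/N\bbZ)^\times$. The triples $(E,E',\phi)$ have a coarse moduli space $Z(N,r)/\bbQ$, called a \emph{modular diagonal quotient surface}. The two curves are exchanged by the involution
\[
(E,E',\phi)\longmapsto(E',E,r\phi^{-1})
\]
(see \cite[Section~1]{FreH}), and the quotient is denoted $W(N,r)$.

Kani and Schanz \cite{KS} showed that $Z(12,1)$ is birational to an elliptic K3 surface, and that the other three surfaces of level $12$ are of general type. Equations for $Z(12,1)$ are due to Chen \cite{Chen} and Fisher \cite{FisM}. Frengley \cite{Fre} treated all four surfaces, and applied his equations to find infinite families of $12$-congruences over $\bbQ$. He later determined the Enriques--Kodaira type of every $W(N,r)$ \cite{FreH}, by methods which work over $\bbC$ and do not produce equations. The purpose of this article is to give a simpler proof of the main theorem of \cite{Fre}.

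\begin{theorem}[{\cite[Theorem~1.1]{Fre}}]\label{thm:main}
Let $r\in\{1,5,7,11\}$. There are functions $u,v,z$ such that
\[
\bbQ(W(12,r))=\bbQ(u,v),\qquad \bbQ(Z(12,r))=\bbQ(u,v,z),\qquad z^2=F_{12,r}(u,v),
\]
where
\begin{align*}
F_{12,1}={}&-4u^4-2(2v^2+3)u^3-(v^4-13v^2+3)u^2+2(5v^4+9v^2)u+v^6-6v^4+9v^2,\\[3pt]
F_{12,5}={}&v^2u^8+4v^2u^7+(-4v^4-20v^2+4)u^6+(-12v^4-32v^2-8)u^5\\
&+(6v^6+44v^4+160v^2-76)u^4+(12v^6+64v^4-64v^2+352)u^3\\
&+(-4v^8-28v^6-204v^4-232v^2-592)u^2+(-4v^8-32v^6+72v^4+224v^2+448)u\\
&+v^{10}+4v^8+40v^6+52v^4-32v^2-128,\\[3pt]
F_{12,7}={}&-(u-1)\big((v^2+1)u+v^2-1\big)\big(u^4+6u^3+(-2v^2+12)u^2+(-6v^2+8)u+v^4-v^2\big),\\[3pt]
F_{12,11}={}&-(u+1)\big((v^4+6v^2+1)u-7v^4-2v^2+1\big)\big(v^4u^4+8v^4u^3+(-9v^6+24v^4+11v^2)u^2\\
&\qquad+(-54v^6-36v^4-6v^2)u+27v^8+27v^6+9v^4-v^2-1\big).
\end{align*}
Thus, over $\bbQ$, the surface $W(12,r)$ is rational, $Z(12,r)$ is birational to $z^2=F_{12,r}(u,v)$, and the quotient map is $(u,v,z)\mapsto(u,v)$.
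\end{theorem}

The proof in \cite{Fre} begins with criteria for $2$-, $3$- and $4$-congruence in terms of $j$-invariants. The quadratic twists in these criteria are found by bounding their ramification and comparing traces of Frobenius. The fibre product of the surfaces of levels $3$ and $4$ is then parametrised through a tower of covers, with the help of computer algebra, Cremona transformations and minimisation of a quadric intersection. Comparing the twists gives one further double cover, which is $Z(12,r)$.

We make two simplifications. First, we take theta functions of weight one as coordinates on $X(3)$ and $X(4)$. The invariants of both levels then lie in one graded ring, and the double cover just mentioned is generated by an explicit ratio of modular forms. A short Galois argument (Lemma~\ref{lem:gen}) replaces the congruence criteria and the determination of the twists. Second, we solve the relations between the forms directly, without passing through $j$-invariants. This takes four steps. One finds a common root of two quadratics, and each of the other three completes a square and arrives at the same nodal cubic.

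Several ingredients come from earlier work. The description of $Z(N,r)$ as a quotient is from \cite{KS}, modular forms on it were studied by Carlton \cite{Car}, and the method of bi-invariants is Fisher's \cite{Fis13}. Up to normalisation our forms $I$, $n$, $L^2$, $\kappa$ and $m^6$ occur in \cite[Section~3.2]{Fre}, as do relations equivalent to \eqref{eq:two}, \eqref{eq:four} and \eqref{eq:threeb}. Relation \eqref{eq:two} also underlies \cite[Lemma~3.5]{FisM}. We prove all the relations we need. The parametrisations in \cite{Fre} guided our choice of coordinates, so that we reach the same polynomials, but no result of that paper is used.

\begin{remark}
The proof gives short formulae for the maps to the $j$-line. They are \eqref{eq:J} and \eqref{eq:two}, with $I$, $P$ and $H^3$ read off from \eqref{eq:scroll}--\eqref{eq:ab} when $r=1,7$, and from \eqref{eq:six} and \eqref{eq:GB} when $r=5,11$.
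\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:setup} recalls the classical facts that we assume. In Section~\ref{sec:rel} we define our forms and find their relations and symmetries. Section~\ref{sec:gen} gives a criterion for functions to generate $\bbQ(Z(12,r))$, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:compute}.

\section{The modular curve $X(12)$ and the surface $Z(12,r)$}\label{sec:setup}

Write $\Gamma=\SL_2(\bbZ/12\bbZ)=\SL_2(\bbZ/3\bbZ)\times\SL_2(\bbZ/4\bbZ)$, and let $S=\big(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\big)$ and $T=\big(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\big)$. Put $q=e^{2\pi i\tau}$ and $\zeta=e^{2\pi i/3}$. The symbols $E_4$, $E_6$ and $\eta$ have their usual meanings, and $J=j/1728$.

\subsection{The surface $Z(12,r)$ as a quotient}
Let $X(12)/\bbQ$ be the modular curve of pairs $(E,\iota)$, where $\iota\colon E[12]\to\mu_{12}\times\bbZ/12\bbZ$ is a symplectic isomorphism. It is geometrically irreducible. By the $q$-expansion principle \cite[Chapter~II]{Katz}, the modular functions of level $12$ with rational Fourier coefficients form its function field over $\bbQ$.

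Let $\varepsilon=\big(\begin{smallmatrix}r&0\\0&1\end{smallmatrix}\big)$. The map $((E,\iota),(E',\iota'))\mapsto(E,E',\iota'^{-1}\varepsilon\iota)$ is defined over $\bbQ$, and its general fibres are the orbits of
\[
\Delta_r=\{(\gamma,\varepsilon\gamma\varepsilon^{-1}):\gamma\in\Gamma\}.
\]
Hence $\bbQ(Z(12,r))$ consists of the $\Delta_r$-invariant elements of $\bbQ(X(12)\times X(12))$; see \cite{KS} or \cite[Lemma~3.2]{Fis13}. Since $\varepsilon^2=1$, the exchange $\sigma$ of the two factors replaces $\phi$ by $\phi^{-1}$. The pair of scalar matrices $(1,r)$ replaces $\phi$ by $r\phi$. So $W(12,r)$ is the quotient of $Z(12,r)$ by
\[
\sigma_r=\sigma\circ(1,r).
\]
For $N=3,4$ we have $r\equiv\pm1\pmod N$. With this sign, the factor $\SL_2(\bbZ/N\bbZ)$ of $\Delta_r$ is generated by $S_N=(S,S^{\pm1})$ and $T_N=(T,T^{\pm1})$.

A prime will denote evaluation at a second variable $\tau'$. By a \emph{form of weight $k$} we mean a sum of products $F_1F_2'$, where $F_1$ and $F_2$ are modular forms of weight $k$ and level $12$. The group $\Gamma\times\Gamma$ acts on forms by the slash operators. All the forms that we name in Lemma~\ref{lem:table} are built over $\bbQ$ from modular forms with rational Fourier coefficients, so their ratios of weight zero lie in $\bbQ(X(12)\times X(12))$.

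\subsection{Theta functions of levels $3$ and $4$}
The following facts are classical; see for example \cite{BBG,Coo,Ebe}. The cubic theta functions
\[
x_0=\sum_{k,l\in\bbZ}q^{k^2+kl+l^2},\qquad x_1=\sum_{k,l\in\bbZ+1/3}q^{k^2+kl+l^2}
\]
have weight $1$ and level $3$. They satisfy
\begin{gather}
(x_0,x_1)|S=\tfrac1{\sqrt{-3}}(x_0+2x_1,\,x_0-x_1),\qquad (x_0,x_1)|T=(x_0,\zeta x_1),\label{eq:xST}\\
E_4=x_0^4+8x_0x_1^3,\qquad E_6=x_0^6-20x_0^3x_1^3-8x_1^6,\qquad 3\eta^8=x_0^3x_1-x_1^4.\label{eq:xE}
\end{gather}
The squares $(y_1,y_2,y_3)=(\theta_3^2,\theta_4^2,\theta_2^2)$ of Jacobi's theta constants, with nome $q^{1/2}$, have weight $1$ and level $4$. They satisfy
\begin{gather}
(y_1,y_2,y_3)|S=-i(y_1,y_3,y_2),\qquad (y_1,y_2,y_3)|T=(y_2,y_1,iy_3),\label{eq:yST}\\
\begin{gathered}
y_1^2=y_2^2+y_3^2,\qquad y_1y_2y_3=4\eta^6,\\
E_4=y_2^4+y_2^2y_3^2+y_3^4,\qquad 2E_6=(y_1^2+y_2^2)(y_1^2+y_3^2)(y_2^2-y_3^2).
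\end{gathered}\label{eq:yE}
\end{gather}
The $x_i$ identify $X(3)$ with a line and the $y_i$ identify $X(4)$ with a smooth conic. In particular each family is linearly independent, and a matrix acts on it by a scalar only if it is $\pm1$ modulo $3$, respectively modulo $4$.

\section{Symmetric relations of levels $2$, $3$ and $4$}\label{sec:rel}

Define forms
\[
P=E_4E_4',\qquad Q=E_6E_6',\qquad g=2(\eta\eta')^2,\qquad H=3g^2.
\]
Then
\begin{equation}\label{eq:J}
JJ'=P^3/H^6,\qquad (J-1)(J'-1)=Q^2/H^6,
\end{equation}
and consequently
\begin{equation}\label{eq:disc}
H^{12}(J-J')^2=\big(P^3-(Q+H^3)^2\big)\big(P^3-(Q-H^3)^2\big).
\end{equation}
We shall twice use the identity behind Heron's formula: if $p_k=t_1^k+t_2^k+t_3^k$, then
\begin{equation}\label{eq:heron}
2p_4-p_2^2=p_1(2p_1p_2-p_1^3+8t_1t_2t_3).
\end{equation}

\subsection{Levels $2$ and $4$}
Let $\chi=-1$ if $r\equiv1\pmod4$, and $\chi=1$ otherwise. Put $(t_1,t_2,t_3)=-(y_1y_1',\,\chi y_2y_2',\,\chi y_3y_3')$, and define forms $n$, $I$, $\delta$ of weights $1$, $2$, $2$ by
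\[
2n=t_1+t_2+t_3,\qquad 2I=t_1^2+t_2^2+t_3^2,\qquad 2\delta=y_2^2y_3'^2-y_3^2y_2'^2.
\]

\begin{lemma}
We have
\begin{gather}
Q+H^3=4I^3-3IP,\label{eq:two}\\
P-I^2=3\delta^2=12n(nI-n^3-2g^3).\label{eq:four}
\end{gather}
\end{lemma}

\begin{proof}
Let $\xi_\pm=y_2^2-\zeta^{\pm1}y_3^2$. By \eqref{eq:yE} we have $\xi_+\xi_-=E_4$ and $\xi_\pm^3=E_6\mp24\sqrt{-3}\,\eta^{12}$. So the two forms $\xi_+\xi_-'$ and $\xi_-\xi_+'$ have product $P$, and their cubes have sum $2(Q+H^3)$. Their sum is $2I$ and their difference is $2\sqrt{-3}\,\delta$. This gives \eqref{eq:two} and $P-I^2=3\delta^2$.

The last equality is \eqref{eq:heron}, because $t_1t_2t_3=-2g^3$ and $2p_4-p_2^2=(t_1^2-t_2^2-t_3^2)^2-4t_2^2t_3^2=4\delta^2$.
\end{proof}

\subsection{Level $3$}
Write $\Nm(a,b,c)=\prod_{k=0}^2(a+\zeta^kb+\zeta^{2k}c)=a^3+b^3+c^3-3abc$. Let $D=12\eta^8$, so that $J=E_4^3/D^3$ and $DD'=H^2$. By \eqref{eq:xE}, the modular forms $\psi_k=x_0^2-2\zeta^kx_0x_1-2\zeta^{2k}x_1^2$ satisfy
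\begin{equation}\label{eq:psi}
\psi_k^2=E_4-\zeta^kD,\qquad \psi_0\psi_1\psi_2=E_6.
\end{equation}

If $r\equiv1\pmod3$, we collect powers of $\zeta^k$ to write $\psi_k\psi_k'=f+\zeta^k\kappa+\zeta^{2k}\mu$. Explicitly,
\[
f=(x_0x_0')^2+4x_1x_1'(x_0x_1'+x_1x_0'),\qquad \kappa=4(x_1x_1')^2-2x_0x_0'(x_0x_1'+x_1x_0'),\qquad \mu=-2m^2,
\]
where $m=x_0x_1'-x_1x_0'$. If $r\equiv2\pmod3$, we use instead the form $L=x_0x_0'+2x_1x_1'$.

\begin{lemma}
With $\Xi=(\mu^2+2f\kappa)^2-PH^2$, we have
\begin{gather}
P=f^2+2\kappa\mu,\qquad H^2=\kappa^2+2f\mu,\qquad Q=\Nm(f,\kappa,\mu),\label{eq:threea}\\
H^{12}(J-J')^2=-8\mu\,\Xi^2\Nm(f,\kappa,-\mu/2),\label{eq:disca}\\
8L^2Q=27L^8-18L^4(P+H^2)-(P-H^2)^2.\label{eq:threeb}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:psi} we have $Q=\Nm(f,\kappa,\mu)$ and
\[
(f+\zeta^k\kappa+\zeta^{2k}\mu)^2=P-\zeta^k(E_4D'+DE_4')+\zeta^{2k}H^2
\]
for all $k$. This gives \eqref{eq:threea}, and also $E_4D'+DE_4'=-(\mu^2+2f\kappa)$. Hence
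\begin{gather*}
H^6(J-J')=(E_4D')^3-(DE_4')^3=(E_4D'-DE_4')\,\Xi,\\
(E_4D'-DE_4')^2=(\mu^2+2f\kappa)^2-4PH^2=-8\mu\Nm(f,\kappa,-\mu/2),
\end{gather*}
which proves \eqref{eq:disca}.

For \eqref{eq:threeb}, apply \eqref{eq:heron} to the three forms $\psi_k\psi_{-k}'$. Their sum is $3L^2$ and their product is $Q$. Their squares are $P+H^2-\zeta^kDE_4'-\zeta^{-k}E_4D'$, so $p_2=3(P+H^2)$ and $p_4=3(P+H^2)^2+6PH^2$.
\end{proof}

\subsection{Symmetries}

\begin{lemma}\label{lem:table}
The element $S_3$ fixes each form in the following table, and the other elements listed multiply it by the factor shown. The columns $f,\kappa,m$ refer to $r\equiv1\pmod 3$, and the column $L$ to $r\equiv2\pmod3$.
\[
\begin{array}{c|cccc|ccc|c}
 & I&\delta&n&g&f&\kappa&m&L\\ \hline
S_4,\ T_4&1&-1&\chi&\chi&1&1&1&1\\
T_3&1&1&1&\zeta^{r+1}&1&\zeta&\zeta&1\\
\sigma&1&-1&1&1&1&1&-1&1\\
(1,5)&1&1&1&1&1&1&-1&-1\\
(1,7)&1&1&-1&-1&1&1&1&1
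\end{array}
\]
\end{lemma}

\begin{proof}
The level $3$ factor of $\Gamma$ fixes the $y_i$, and the level $4$ factor fixes the $x_i$. By \eqref{eq:yST}, the elements $S_4$ and $T_4$ negate $\delta$ and send $(t_1,t_2,t_3)$ to $\chi(t_1,t_3,t_2)$ and $\chi(t_2,t_1,t_3)$. By \eqref{eq:psi} we have $\psi_k|S=\pm\psi_k$, so $S_3$ fixes $f$ and $\kappa$. The remaining actions of $S_3$ and $T_3$ on $f,\kappa,m,L$ are read off from \eqref{eq:xST}. The scalar $5$ negates the $x_i$ and fixes the $y_i$, while $7$ does the opposite. For $g$, write $\eta^2=\eta^8/\eta^6$ and use \eqref{eq:xE} and \eqref{eq:yE}. The row for $\sigma$ is clear.
\end{proof}

We call a function \emph{fully invariant} if it is fixed by $\Delta_r$, $\sigma$, $(1,5)$ and $(1,7)$. Such a function is also fixed by $\sigma_r$.

\section{Generating the function field of $Z(12,r)$}\label{sec:gen}

Let $\ell=m$ if $r\equiv1\pmod3$, and $\ell=L$ otherwise.

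\begin{lemma}\label{lem:gen}
Let $u,v\in\bbQ(W(12,r))$. Suppose that $(1,5)$ does not fix $v$, and that $\bbQ(u,v)$ contains $P/n^4$, $Q/n^6$, $H^3/n^6$ and $\ell^6/n^6$. Then
\[
\bbQ(W(12,r))=\bbQ(u,v)\qquad\text{and}\qquad\bbQ(Z(12,r))=\bbQ(u,v,J-J').
\]
\end{lemma}

\begin{proof}
By \eqref{eq:J}, the field $\bbQ(u,v)$ contains $JJ'$ and $J+J'$. So $\mathcal K=\bbQ(u,v,J-J')$ is a subfield of $\bbQ(Z(12,r))$ containing $J$ and $J'$. The extension $\bbC(X(12)\times X(12))/\bbC(J,J')$ is Galois with group $(\Gamma/\{\pm1\})^2$. Consider an element of this group which fixes $\mathcal K$ pointwise. After multiplying by an element of $\Delta_r$ we may write it as $(1,\gamma)$.

This element fixes $Q$, hence also $n^6$ and $\ell^6$, so it multiplies $n$ and $\ell$ by constants. By the linear independence of the $y_i$ and of the $x_i$, the matrix $\gamma$ acts by a scalar on the $y_i'$ and by a scalar on the $x_i'$. Thus $\gamma\in\{\pm1,\pm5\}$, and $\gamma=\pm1$ because $v$ is fixed. By Galois theory $\bbC\mathcal K=\bbC(Z(12,r))$. As $Z(12,r)$ is geometrically irreducible, $\mathcal K=\bbQ(Z(12,r))$.

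Finally $\sigma_r$ fixes $u$ and $v$ and negates $J-J'$, whose square lies in $\bbQ(u,v)$. Its fixed field is therefore $\bbQ(u,v)$.
\end{proof}

\section{Computing $Z(12,r)$}\label{sec:compute}

We write $\sim$ for equality up to a non-zero square factor in a given field. To prove Theorem~\ref{thm:main} it is enough to find $u,v$ as in Lemma~\ref{lem:gen} such that $(J-J')^2\sim F_{12,r}(u,v)$ in $\bbQ(u,v)$.

From now on we divide each form of weight $k$ by $n^k$ and keep its name, so that $n=1$. The factors in Lemma~\ref{lem:table} change accordingly. By the \emph{constant term} of a homogeneous expression we mean that of its Fourier expansion before this division. Auxiliary letters are local to each subsection.

By \eqref{eq:J}, if $P,Q,H$ are algebraic over the field generated by two functions, then those functions are algebraically independent. This will justify most of our divisions. We shall use the following parametrisation of a nodal cubic three times.

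\begin{lemma}\label{lem:node}
Suppose that $R^2=X^3-3XY^2+2Y^3$ and $X\neq Y$. Then $\xi=R/(X-Y)$ satisfies $X+2Y=\xi^2$ and $R=\xi(\xi^2-3Y)$.
\end{lemma}

\begin{proof}
The cubic equals $(X-Y)^2(X+2Y)$.
\end{proof}

\subsection{Models for $Z(12,1)$ and $Z(12,7)$}

We first combine the relations of levels $2$ and $3$. Put $\alpha=H+\kappa$, $\beta=H-2\kappa$ and $h=2I+f$. Substituting \eqref{eq:threea} in \eqref{eq:two} gives
\[
H^3+\kappa^3+\mu^3+3\kappa\mu(h-2f)=\tfrac12h^2(h-3f).
\]
Multiply by $4\mu$ and eliminate $f$ using $6f\mu=3(H^2-\kappa^2)=\alpha(\alpha+2\beta)$. Since $H^3-3\kappa H^2+4\kappa^3=\alpha\beta^2$ and $3\kappa=\alpha-\beta$, the result is
\[
(\alpha h+2\mu^2)^2=(2h^2+4\beta\mu)(\mu h-\alpha\beta).
\]
The first factor on the right has constant term $18$. So there is a function $t$ with
\[
t=\frac{\alpha h+2\mu^2}{2h^2+4\beta\mu},\qquad t^2=\frac{\mu h-\alpha\beta}{2h^2+4\beta\mu}.
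\]
These formulae show that $4\mu t^2-2ht+\alpha=0$ and $2ht^2+2\beta t=\mu$. In particular $t\neq0$. Put $s=t^3$, and define $a,b$ by $\alpha=6ta$ and $\mu=6t^2b$. The two quadratics become $h=3a+12sb$ and $\beta=t(3b-h)$, whence
\begin{equation}\label{eq:scroll}
\begin{gathered}
f=(1-4s)a,\qquad \kappa=t\big(3a-(1-4s)b\big),\qquad H=t\big(3a+(1-4s)b\big),\\
I=(1+2s)a+6sb,\qquad P-I^2=12s(s-1)(a-b)^2.
\end{gathered}
\end{equation}
By Lemma~\ref{lem:table}, the element $T_3$ multiplies $t$ by $\zeta$ and the other elements listed there fix $t$. So $s$ is not constant, and $s$, $a$, $b$ and $c=tg$ are fully invariant.

Next we impose the relation of level $4$. With $w=s(a-b)$, the equations $H=3g^2$ and \eqref{eq:four} read
\[
4(1-s)sb=3(c^2-w),\qquad (s-1)w^2=(1+2s)w+(1+8s)sb-s-2c^3.
\]
Eliminating $b$ leaves a quadratic in $w$:
\[
4(1-s)^2w^2+(1-20s-8s^2)w+3(1+8s)c^2-4(1-s)(s+2c^3)=0.
\]
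Hence $P,Q,H$ are algebraic over $\bbQ(s,c)$, so $s$ and $c$ are algebraically independent. Complete the square, using $(1-20s-8s^2)^2+64s(1-s)^3=(1+8s)^3$. We obtain the equation of Lemma~\ref{lem:node} with
\[
R=8(1-s)^2w+1-20s-8s^2,\qquad X=1+8s,\qquad Y=4(1-s)c.
\]
Define $k$ by $\xi=4(1-s)k-3$. The lemma gives
\[
c=2(1-s)k^2-3k+1,\qquad w=(1-3k)^2-4(1-s)k^3.
\]
In terms of $p=1-1/k$ we therefore have
\begin{equation}\label{eq:ab}
a=\frac{p^4+2p^3+(1-4p)s}{s(1-p)^4},\qquad b=\frac{3(p^2-s)}{s(1-p)^4}.
\end{equation}
The functions $s,p$ are fully invariant and algebraically independent. The field $\bbQ(s,p)$ contains $P$, $Q$, $H^3$ and $m^6=-27s^2b^3$.

We now compute $(J-J')^2$. From \eqref{eq:scroll} and \eqref{eq:ab},
\[
f+\kappa-\tfrac12\mu=(1-t)(1+2t)^2(a-tb),\qquad
a-tb=\frac{(t-p)^2\big(3t^2+(2p+1)t+p^2+2p\big)}{s(1-p)^4}.
\]
The factor $\Nm(f,\kappa,-\mu/2)$ in \eqref{eq:disca} is the product of the three conjugates of $f+\kappa-\frac12\mu$ under $t\mapsto\zeta t$. With $e=s-p^2$, the corresponding product for $3t^2+(2p+1)t+p^2+2p$ is
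\begin{align*}
\mathcal N&=27s^2-(2p+1)(5p^2+14p-1)s+p^3(p+2)^3\\
&=27e^2-(10p-1)(p-1)^2e+p^2(p-1)^4.
\end{align*}
So $\Nm(f,\kappa,-\mu/2)\sim s(1-s)\mathcal N$ in $\bbQ(s,p)$. Also $t\Xi\in\bbQ(s,p)$, and $-8\mu\Xi^2=-48b(t\Xi)^2\sim se$. Thus
\begin{equation}\label{eq:brancha}
(J-J')^2\sim-e(s-1)\mathcal N\qquad\text{in }\bbQ(s,p).
\end{equation}

Finally, we have two square roots at our disposal. Since $m^2=-3t^2b$ and $3\delta^2=P-I^2$, the functions
\[
\rho=\tfrac13(1-p)^2t^2m,\qquad \rho_1=\frac{\delta}{2(a-b)}
\]
satisfy $\rho^2=se$ and $\rho_1^2=s(s-1)$. By Lemma~\ref{lem:table}, both are fixed by $S_3,T_3$ and negated by $\sigma$. The elements $S_4,T_4$ multiply $\rho$ by $\chi$ and negate $\rho_1$. The elements $(1,5)$ and $(1,7)$ negate $\rho$ and fix $\rho_1$.

\subsubsection{The surface $Z(12,1)$}
Here $\chi=-1$, so $v=\rho_1/\rho$ is fixed by $\Delta_1$ and $\sigma_1$, and is negated by $(1,5)$. We have $v^2=(s-1)/e=1+(p^2-1)/e$. Put
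\[
U=\frac{v^2-1}{p+1},\qquad u=U-v^2-1.
\]
Then $p=-(u+2)/U$ and $e=(p-1)/U$ lie in $\bbQ(u,v)$, so Lemma~\ref{lem:gen} applies. As $e(s-1)=(ev)^2$, equation \eqref{eq:brancha} gives
\[
(J-J')^2\sim-\frac{U^4\mathcal N}{(p-1)^2}=-27U^2+(11u+v^2+21)(2u+v^2+3)U-(u+2)^2(2u+v^2+3)^2.
\]
With $U=u+v^2+1$, this expands to $F_{12,1}(u,v)$.

\subsubsection{The surface $Z(12,7)$}
Here $\chi=1$, so $v=(1-p)s/\rho$ is fixed by $\Delta_7$ and $\sigma_7$, and is negated by $(1,5)$. Put $u=p$ and $M=v^2-(u-1)^2$. From $v^2=(u-1)^2s/e$ we get
\[
e=\frac{u^2(u-1)^2}{M},\qquad s-1=\frac{(u-1)\big((v^2+1)u+v^2-1\big)}{M},
\]
so Lemma~\ref{lem:gen} applies. Moreover
\[
\mathcal N\sim27u^2-(10u-1)M+M^2=v^4-(2u^2+6u+1)v^2+u(u+2)^3.
\]
Hence \eqref{eq:brancha} becomes $(J-J')^2\sim F_{12,7}(u,v)$.

\subsection{Models for $Z(12,5)$ and $Z(12,11)$}

Again we begin with levels $2$ and $3$. Eliminate $Q$ between \eqref{eq:two} and \eqref{eq:threeb}, and complete the square in $P$. We obtain the equation of Lemma~\ref{lem:node} with
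\[
R=\frac{P-H^2+9L^4-12L^2I}{2L},\qquad X=3L^2-2I,\qquad Y=H.
\]
Here $X$ and $Y$ have constant terms $1$ and $0$. Write $K$ for the function $\xi$ of the lemma, and define $G,V$ by $L=G+V$ and $K=G+3V$. The lemma gives
\begin{equation}\label{eq:PK}
2I=3L^2-K^2+2H,\qquad P=(3L^2-H)^2-4LG(K^2-3H),
\end{equation}
or equivalently
\begin{equation}\label{eq:six}
I=G^2-3V^2+H,\qquad P-I^2=4G^2(G^2+2GV+H).
\end{equation}

The relation \eqref{eq:four} of level $4$ is now a quadratic in $V$:
\[
G^2(G^2+2GV+3g^2)=3(G^2-3V^2+3g^2-1-2g^3).
\]
Hence $P,Q,H$ are algebraic over $\bbQ(G,g)$, so $G$ and $g$ are algebraically independent. Completing the square gives the equation of Lemma~\ref{lem:node} with
\[
R=9V+G^3,\qquad X=G^2-3,\qquad Y=-3g.
\]
Define $\nu$ by $\xi=G-3\nu$, and put $\lambda=\nu^2$ and $B=V-G$. The lemma gives
\[
2g=2\nu(G-\nu)-(\lambda+1),\qquad 2B=-3(\lambda+1)(G-\nu).
\]
So $G$ and $\nu$ are algebraically independent, and we may define $p$ by $(p+1)\nu(G-\nu)=\lambda+1$. Then
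\begin{equation}\label{eq:GB}
G=\frac{\lambda p+2\lambda+1}{\nu(p+1)},\qquad B=V-G=-\frac{3(\lambda+1)^2}{2\nu(p+1)},\qquad g=\frac{(\lambda+1)(1-p)}{2(p+1)}.
\end{equation}

Each element in Lemma~\ref{lem:table} fixes the functions $I,P,g$ and multiplies the function $L$ by a sign. By construction it multiplies $K,G,V,\nu$ by the same sign. This sign is $1$ for $S_3,T_3,\sigma$, it is $\chi$ for $S_4,T_4$, and it is $-1$ for $(1,5)$ and $(1,7)$. Thus $\lambda$ and $p$ are fully invariant, and they are algebraically independent. The field $\bbQ(\lambda,p)$ contains $g$ and every monomial of even degree in $G,V$. In particular it contains $P$, $Q$, $H^3$ and $L^6$.

We compute $(J-J')^2$ in $\bbQ(\lambda,p)$ from the two factors of \eqref{eq:disc}. By \eqref{eq:two}, the first factor is $(P-I^2)(P-4I^2)^2$. By \eqref{eq:six} and \eqref{eq:GB},
\begin{equation}\label{eq:A}
3\delta^2=P-I^2=\frac{3G^2\mathcal A}{(p+1)^2},\qquad\text{where }\mathcal A=(p+1)\big((\lambda^2+6\lambda+1)p-7\lambda^2-2\lambda+1\big).
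\end{equation}
For the second factor, put
\[
U=L^2-H,\qquad C=L^3-G(K^2-3H)=B^3+4G^3-3GU.
\]
For either square root $\varpi$ of $P$, relation \eqref{eq:threeb} factors as
\[
8L^2(Q-H^3+\varpi^3)=(3L^2+H-\varpi)^2\big(4L^2U-(\varpi-U)^2\big).
\]
Multiplying the equations for $\varpi$ and $-\varpi$ gives
\[
64L^4\big((Q-H^3)^2-P^3\big)=\big((3L^2+H)^2-P\big)^2\big((P-U^2-4L^2U)^2-16L^2U^3\big).
\]
By \eqref{eq:PK} we have $(3L^2+H)^2-P=4L(GK^2+3HV)$ and $P-U^2-4L^2U=4LC$. So the second factor of \eqref{eq:disc} is $4(GK^2+3HV)^2(U^3-C^2)$. Since $G(GK^2+3HV)\in\bbQ(\lambda,p)$, we conclude that
\begin{equation}\label{eq:UC}
(J-J')^2\sim3\mathcal A\,(U^3-C^2).
\end{equation}

Now $108(U^3-C^2)$ is the discriminant of the cubic $x^3-3Ux-2C$, and we evaluate it by changing variables. Substitute $x=2G+By$ and multiply by $-2\nu(p+1)/(3B^2)$. Using $U=(2G+B)^2-H$ and then \eqref{eq:GB}, we obtain
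\begin{align*}
\Phi(y)&=-\tfrac23\nu(p+1)\Big((y-2)\big(B(y+1)^2+6Gy\big)+3Hy/B\Big)\\
&=(y-2)\big((\lambda+1)^2(y+1)^2-4(\lambda p+2\lambda+1)y\big)+\lambda(p-1)^2y\\
&=\lambda y\,l_1^2+(y-2)\,l_2^2,
\end{align*}
where $l_1=p+3-2y$ and $l_2=(\lambda-1)y+\lambda+1$. As $B^2\sim\lambda$, we have $\disc\Phi\sim3\lambda(U^3-C^2)$. With $e=(\lambda-1)p+5\lambda-1$ we have
\[
ey=(p+3)l_2-(\lambda+1)l_1,\qquad e(y-2)=(p-1)l_2-(3\lambda-1)l_1,
\]
and so
\[
e\Phi=-\lambda(\lambda+1)\,l_1^3+\lambda(p+3)\,l_1^2l_2-(3\lambda-1)\,l_1l_2^2+(p-1)\,l_2^3.
\]
The discriminant of this binary cubic in $l_1,l_2$ is $-4\lambda\mathcal B$, where
\[
\mathcal B=\lambda^2p^4+8\lambda^2p^3+(-9\lambda^3+24\lambda^2+11\lambda)p^2-6\lambda(3\lambda+1)^2p+27\lambda^4+27\lambda^3+9\lambda^2-\lambda-1.
\]
Scalings and invertible linear substitutions over $\bbQ(\lambda,p)$ change the discriminant of a binary cubic by a square. Hence $3(U^3-C^2)\sim-\mathcal B$, and \eqref{eq:UC} becomes
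\begin{equation}\label{eq:branchb}
(J-J')^2\sim-\mathcal A\mathcal B\qquad\text{in }\bbQ(\lambda,p).
\end{equation}

\subsubsection{The surface $Z(12,5)$}
Here $\chi=-1$, so $\delta/G$ is fixed by $\Delta_5$. It is negated by both $\sigma$ and $(1,5)$, and therefore fixed by $\sigma_5$. Take new generators $x=2(p+1)/(\lambda-p)$ and $y=\lambda x$ of $\bbQ(\lambda,p)$, so that
\[
\lambda=\frac yx,\qquad p+1=\frac{x+y}{x+2}.
\]
Then \eqref{eq:A} reads $(x\delta/G)^2=(x-y)^2-16y$. Put
\[
u=2+\frac{x-y}4,\qquad v=\frac{x\delta}{4G}.
\]
It follows that $y=(u-2)^2-v^2$ and $x=u^2-v^2-4$, so Lemma~\ref{lem:gen} applies. Also $\mathcal A$ is a square in $\bbQ(u,v)$, so $(J-J')^2\sim-\mathcal B$.

It remains to write $\mathcal B$ in the new coordinates. In powers of $p+1$,
\begin{align*}
\mathcal B={}&\lambda^2(p+1)^4+4\lambda^2(p+1)^3+\lambda(11+6\lambda-9\lambda^2)(p+1)^2\\
&-4\lambda(\lambda+1)(9\lambda+7)(p+1)+(\lambda+1)^2(27\lambda^2+18\lambda-1).
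\end{align*}
Therefore
\begin{align*}
\frac{x^4(x+2)^4}{(x+y)^2}\,\mathcal B={}&x^2y^4-x(3x^2+28x+36)y^3+2(x^4+16x^3+120x^2+288x+216)y^2\\
&+x(x+2)^2(x^2+16x+72)y-x^2(x+2)^4.
\end{align*}
Let $\omega=u^2-v^2$, so that $x=\omega-4$ and $y=\omega+4-4u$. The right-hand side becomes $-16$ times
\begin{multline*}
-16(\omega-4)^2u^4+4(\omega^3-8\omega^2-20\omega+144)u^3+(\omega^4+12\omega^3-84\omega^2+128\omega-624)u^2\\
-4(\omega^4-8\omega^3-18\omega^2+56\omega-112)u-(\omega^5-4\omega^4+40\omega^3-52\omega^2-32\omega+128),
\end{multline*}
and this expands to $F_{12,5}(u,v)$. Thus $(J-J')^2\sim F_{12,5}(u,v)$.

\subsubsection{The surface $Z(12,11)$}
Here $\chi=1$, so $\nu$ is fixed by $\Delta_{11}$ and $\sigma_{11}$, and is negated by $(1,5)$. Lemma~\ref{lem:gen} applies with $(u,v)=(p,\nu)$. Since $\lambda=v^2$, the right-hand side of \eqref{eq:branchb} is $F_{12,11}(u,v)$. This completes the proof of Theorem~\ref{thm:main}. \qed

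\end{document}
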